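# A short proof of weak well-posedness for degenerate Lévy-driven chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of L. Marino's thesis, due to Marino and Menozzi: a chain of differential equations with Hölder coefficients, with stable-like noise in the first equation only, is weakly well posed. The proof is one lemma, used twice. It also gives more: the optimal Hölder threshold for every entry of the drift, multiplicative noise with a singular or non-symmetric Lévy measure, and nonlinear transmission of the noise.

## 1. The result

Write $x=(x_1,\dots,x_n)\in\mathbb R^N$ with $x_i\in\mathbb R^{d_i}$ and $d_1=d$. Let $B$ embed $\mathbb R^d$ as the first block. We study
$$dX_t=\big(A_tX_t+F(t,X_t)\big)\,dt+B\sigma(t,X_{t-})\,dZ_t .\tag{1}$$
A weak solution is an adapted càdlàg process satisfying (1) on some filtered space on which $Z$ is an $(\mathcal F_t)$-Lévy process with the prescribed law.

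Fix $\alpha\in(1,2)$ and put $\kappa_i=1+\alpha(i-1)$. The coefficients are Borel. We assume the following on each interval $[0,T]$, with constants $K,h_0>0$ that may depend on $T$.

**(Z)** $Z$ has no Gaussian part, and its Lévy measure satisfies
$$\nu(|z|>\ell)\le K\ell^{-\alpha}\quad(\ell>0),\qquad \int_{|z|\le \ell}(q\cdot z)^2\,\nu(dz)\ge K^{-1}\ell^{2-\alpha}|q|^2\quad(0<\ell\le1,\ q\in\mathbb R^d).$$

**(S)** $|\sigma|+|\sigma^{-1}|\le K$ and $|\sigma(t,x+y)-\sigma(t,x)|\le K|y|^{\beta_0}$ for some $\beta_0\in(0,1]$.

**(F)** $|F(t,0)|\le K$ and
$$|F_i(t,x+y)-F_i(t,x)|\le K\sum_{j\ge i}\big(|y_j|^{\beta_{ij}}+|y_j|\big),$$
where the exponents $\beta_{ij}\in(0,1]$ satisfy
$$\beta_{ij}>\frac{\kappa_i-\alpha}{\kappa_j}=\frac{1+\alpha(i-2)}{1+\alpha(j-1)} .$$

**(A)** $|A_t|\le K$, and the only non-zero blocks of $A_t$ are the subdiagonal ones, $[A_t]_{i,i-1}$. They are uniformly non-degenerate in the following sense. For $[t,t+h]\subset[0,T]$ with $0<h\le h_0$, put $a_s=A_{t+hs}$ and let $\partial_sR_{s,u}=a_sR_{s,u}$, $R_{u,u}=I$. Then
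$$\int_0^1|B^*R_{1,s}^*k|^2\,ds\ge K^{-1}|k|^2,\qquad k\in\mathbb R^N.\tag{2}$$

**Theorem 1.** *Under these assumptions, for every initial time and initial law, (1) has a weak solution, and it is unique in law.*

### Previous results

Chaudru de Raynal and Menozzi [3] treated Brownian chains by a parametrix method, with the thresholds of (F) for $\alpha=2$. Huang and Menozzi [9] treated stable noise and linear drift when $d(n-1)<1+\alpha$. Schauder estimates give another approach; see [8] for $n=2$ and [15, Chapter 2].

The best result I know for general jump chains is the main theorem of [15, Chapter 4], also in [16], and I know of no other proof of it. It has the conclusion of Theorem 1, under the following stronger assumptions.

* $\nu$ is symmetric and $\nu=Q\nu_\alpha$. Here $\nu_\alpha$ is a non-degenerate $\alpha$-stable Lévy measure, and $Q$ is bounded. Near $0$, $Q$ is Lipschitz and bounded away from zero. This gives (Z) by integration in polar coordinates.
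* $\sigma$ is bounded, uniformly elliptic and Hölder. If it depends on $x$, the spectral measure of $\nu_\alpha$ has a Lipschitz density.
* $F_1$ is Hölder, and $\beta_{ij}=\beta^j>\frac{1+\alpha(j-2)}{1+\alpha(j-1)}$ for all $2\le i\le j$.

There $A_t$ may also have bounded blocks on and above the diagonal. We put these into $F$, which explains the term $|y_j|$ in (F).

The non-degeneracy condition needs a comment. In [15, 16] it is worded as "$[A_t]_{i,i-1}$ has rank $d_i$, uniformly in $t$". It is used through an inequality quoted from [9, Lemma 5.4], where the blocks are assumed uniformly positive definite. For small $h$ that inequality is equivalent to (2), since the other blocks change the rescaled resolvent by $O(h)$. So (A) is the hypothesis on which the original proof rests.

Section 6 verifies (A) for piecewise continuous blocks of uniformly full rank, and under the hypotheses of [3] and [9]. It also shows that if the wording is read as a mere pointwise bound on measurable blocks, the theorem is false.

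### What is new

The proof in [15, 16] is a backward parametrix argument. It needs pointwise density bounds that are uniform in the freezing point, a measurable selection of Peano flows, and an approximate Lipschitz property of these flows. It then needs a Jacobian bound for mollified flows, two approximate-identity lemmas, $L^p$–$L^q$ remainder bounds, a Krylov estimate and an operator inversion. We use none of these. In particular, we do not reprove the Krylov estimate, which is a separate corollary there.

The simplification comes from one observation. Freezing the coefficients for a time $h$ changes the expectation of a test function of anisotropic smoothness $\gamma$ by $O(h^{(\gamma+\varepsilon)/\alpha})$. This is $o(h)$ for some $\gamma$ *strictly below* $\alpha$. Below $\alpha$ the noise has finite moments, so the estimate follows from Gronwall's lemma. The same estimate also proves the required smoothness.

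The result is stronger too. The exponents in (F) are exactly those below which [15, 16] give counterexamples, so the gap left there for $i<j$ is closed, apart from equality. Symmetry and regularity of $\nu$ are not needed. Theorem 2 treats nonlinear subdiagonal drifts, which [15, 16] leave open.

The ingredients have a history. One-step comparison with a frozen process was used to prove existence of densities in [7, 4]. Freezing along the deterministic flow appears in [5, 11]. Smoothing by the small jumps is used in [17, 15]. The absorption in Proposition 2 is in the spirit of Campanato's method; see [6, 14] for kinetic versions. The final telescoping is Lindeberg's.

## 2. Notation and two standard facts

Fix $T$. By (Z), $Z_1$ is integrable. Moving $\sigma\,\mathbb EZ_1$ into $F_1$, we may assume that $Z_t=\int_0^t\!\int z\,\tilde N(ds,dz)$, where $\tilde N$ is the compensated jump measure.

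Choose $\beta\in(0,\frac12]$ not exceeding $\beta_0$, any $\beta_{1j}$, or any of the positive numbers $\kappa_j\beta_{ij}-\kappa_i+\alpha$. Put $\varepsilon=\beta/\kappa_n$ and fix $\gamma$ with
$$1<\gamma<\alpha<\gamma+\varepsilon .$$
Constants $c,C$ depend only on $T$, $K$, $h_0$, the dimensions and the exponents. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

**Moments.** Let $H$ be predictable and $1\le p\le2$. The Burkholder–Davis–Gundy inequality and the subadditivity of $u\mapsto u^{p/2}$ give, for Borel $S\subset\mathbb R^d$,
$$\mathbb E\sup_t\Big|\int_0^t\!\!\int_SH_sz\,\tilde N(ds,dz)\Big|^p\le C\int_S|z|^p\,\nu(dz)\;\mathbb E\int|H_s|^p\,ds.\tag{3}$$
Use $p=2$ on $\{|z|\le1\}$ and $p=\gamma$ on $\{|z|>1\}$. By (Z), on bounded time intervals,
$$\Big\|\sup_t\Big|\int_0^tH_s\,dZ_s\Big|\Big\|_\gamma\le C\Big(\mathbb E\int|H_s|^2\,ds\Big)^{1/2}.\tag{4}$$

**Hölder functions.** Put
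$$\delta_ry=(r^{\kappa_i}y_i)_{i\le n},\qquad \rho(y)=\sum_i|y_i|^{1/\kappa_i}.$$
Then $\rho$ is subadditive, $\rho(\delta_ry)=r\rho(y)$ and $\rho(y)\le n(1+|y|)$. Also $|y|\le\rho(y)$ when $\rho(y)\le1$. For continuous $g$ on $\mathbb R^N$ define
$$\Delta_yg(x)=g(x+y)+g(x-y)-2g(x),\qquad \|g\|=\sup|g|+\sup_{x,\ y\ne0}\frac{|\Delta_yg(x)|}{\rho(y)^\gamma}.$$

For $s\in(0,2)\setminus\{1\}$, the usual $C^s$ norm of a continuous function on Euclidean space is equivalent to $\sup|g|+\sup|\Delta_yg|/|y|^s$ [18, Chapter V, §4]. Apply this in each block with $s=\gamma/\kappa_i$. This exponent lies in $(1,2)$ for $i=1$ and in $(0,1)$ otherwise. Writing $\nabla_1$ for the gradient in $x_1$, we get
$$|\nabla_1g|\le C\|g\|,\qquad |g(x+y)-g(x)-\nabla_1g(x)\cdot y_1|\le C\|g\|\rho(y)^\gamma .\tag{5}$$
Moreover,
$$|\nabla_1g(x+y)-\nabla_1g(x)|\le C\|g\|\rho(y)^{\gamma-1}.\tag{6}$$
To see this, take $z$ in the first block with $|z|=\rho(y)$. Apply (5) to the pairs $(x,x+y)$, $(x+y,x+y+z)$ and $(x,x+y+z)$. Subtracting the third expansion from the sum of the first two gives $|(\nabla_1g(x+y)-\nabla_1g(x))\cdot z_1|\le C\|g\|\rho(y)^\gamma$.

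## 3. The one-step lemma

Let $0<r\le1$ and $h=r^\alpha\le\min(h_0,T-t)$. Call $X$ an *$r$-solution* on $[t,t+h]$ if it satisfies the integral form of (1) there up to an additive error process $V$ with
$$\big\|\sup|V|\big\|_\gamma\le r^{\kappa_n+2}.$$
Every solution is an $r$-solution.

**Lemma 1.** *Fix $t,r$ as above, $x\in\mathbb R^N$, and $g$ with $\|g\|<\infty$. There is a smooth function $\Phi$ on $\{|y|\le1\}$ with the following properties.*

*(a) For every $r$-solution $X$ with $X_t=x+\delta_ry$, where $y$ is $\mathcal F_t$-measurable and $|y|\le1$,*
$$|\mathbb Eg(X_{t+h})-\mathbb E\Phi(y)|\le C\|g\|\,r^{\gamma+\varepsilon}.$$

*(b) $|\nabla^2\Phi|\le C\|g\|\,r^\gamma$.*

**Proof.** *Rescaling.* Let $\theta$ be any solution of $\dot\theta_u=A_u\theta_u+F(u,\theta_u)$ with $\theta_t=x$. One exists by Carathéodory's theorem. Put $\bar\theta=\theta_{t+h}$ and, for $s\in[0,1]$,
$$Y_s=\delta_r^{-1}(X_{t+hs}-\theta_{t+hs}),\qquad L_s=r^{-1}(Z_{t+hs}-Z_t).$$
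The Lévy measure $\nu_r=r^\alpha\nu(r\,\cdot)$ of $L$ satisfies (Z) with the same $K$. Since $h\delta_r^{-1}A_u\delta_r=A_u$,
$$Y_s=y+\int_0^s\big(a_uY_u+b(u,Y_u)\big)\,du+B\int_0^s\varsigma(u,Y_{u-})\,dL_u+\hat V_s,$$
where $\|\sup|\hat V|\|_\gamma\le r^2$ and
$$b(s,v)=h\delta_r^{-1}\big[F(t+hs,\theta_{t+hs}+\delta_rv)-F(t+hs,\theta_{t+hs})\big],\qquad \varsigma(s,v)=\sigma(t+hs,\theta_{t+hs}+\delta_rv).$$
By (F), $|b_i(s,v)|\le C\sum_{j\ge i}r^{\alpha-\kappa_i+\kappa_j\beta_{ij}}(1+|v|)$. So the choice of $\beta$ gives
$$|b(s,v)|\le Cr^\beta(1+|v|),\quad |b_1(s,v)|\le Cr^{\alpha-1+\beta}(1+|v|),\quad |\varsigma(s,v)-\varsigma(s,0)|\le Cr^\beta|v|^\beta.\tag{7}$$
This is the only place where the thresholds are used.

Let $\tilde Y$ solve the frozen equation $d\tilde Y_s=a_s\tilde Y_s\,ds+B\varsigma(s,0)\,dL_s$ with $\tilde Y_0=y$. Then
$$\tilde Y_1=R_{1,0}\,y+\xi,\qquad \xi=\int_0^1H_s\,dL_s,\qquad H_s=R_{1,s}B\varsigma(s,0).$$
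The vector $\xi$ is independent of $\mathcal F_t$, and its law does not depend on $X$. For deterministic $y$ define
$$\Phi(y)=\mathbb E\,g\big(\bar\theta+\delta_r(R_{1,0}\,y+\xi)\big).$$

*Proof of (a).* Since $\varsigma$ is bounded, (4) and Gronwall's lemma, applied pathwise, give
$$\big\|\sup|Y|\big\|_\gamma+\big\|\sup|\tilde Y|\big\|_\gamma\le C.$$
Next,
$$Y_s-\tilde Y_s=\int_0^sa_u(Y_u-\tilde Y_u)\,du+\int_0^sb(u,Y_u)\,du+B\int_0^s\big[\varsigma(u,Y_{u-})-\varsigma(u,0)\big]dL_u+\hat V_s .$$
By (7), (4) and $2\beta\le1$, the suprema of the last three terms are $O(r^\beta)$ in $L^\gamma$. The stochastic integral has mean zero, and the first block row of $a$ vanishes. Let $U=Y_1-\tilde Y_1$, with blocks $U^i$. Using Gronwall's lemma again, and the bound on $b_1$, we get
$$\|U\|_1\le Cr^\beta,\qquad \|U^1\|_\gamma\le Cr^\beta,\qquad |\mathbb EU^1|\le Cr^{\alpha-1+\beta}.\tag{8}$$

Put $\tilde X=\bar\theta+\delta_r\tilde Y_1$. Then $\mathbb Eg(\tilde X)=\mathbb E\Phi(y)$ and $X_{t+h}=\tilde X+\delta_rU$. By (5) and (6),
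$$\big|g(X_{t+h})-g(\tilde X)-r\nabla_1g(\bar\theta)\cdot U^1\big|\le C\|g\|\,r^\gamma\big(\rho(U)^\gamma+\rho(\tilde Y_1)^{\gamma-1}|U^1|\big).$$
Take expectations and use (8). Jensen's and Hölder's inequalities give
$$\mathbb E\rho(U)^\gamma\le C\|U^1\|_\gamma^\gamma+C\sum_{i\ge2}\|U\|_1^{\gamma/\kappa_i}\le Cr^\varepsilon,\qquad \mathbb E\big[\rho(\tilde Y_1)^{\gamma-1}|U^1|\big]\le Cr^\beta.$$
Since $\bar\theta$ is deterministic, the linear term contributes at most $C\|g\|\,r\,|\mathbb EU^1|\le C\|g\|r^{\alpha+\beta}$. This proves (a).

*Proof of (b).* Write $\xi=\xi'+\xi''$, the independent contributions of the compensated jumps of $L$ of size $\le1$ and $>1$. By (3), $\|\xi''\|_\gamma\le C$. The characteristic function of $\xi'$ is $e^{-\psi}$, where
$$\psi(k)=\int_0^1\!\!\int_{|z|\le1}\big(1-e^{ik\cdot H_sz}+ik\cdot H_sz\big)\,\nu_r(dz)\,ds.$$
Let $C_0\ge1$ bound $|H_s|$. For $|k|\ge1$, keep only the jumps with $|z|\le\ell=1/(C_0|k|)$, and use $1-\cos u\ge u^2/3$ for $|u|\le1$. By (Z), (S) and (2),
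$$\operatorname{Re}\psi(k)\ge c\,\ell^{2-\alpha}\int_0^1|H_s^*k|^2\,ds\ge c|k|^\alpha .$$
Also $|\nabla^j\psi(k)|\le C_j(1+|k|)$ for all $j\ge1$, because $\int_{|z|\le1}|z|^2\nu_r(dz)\le C$. Hence $e^{-\psi}$ lies in a fixed bounded subset of the Schwartz space. By Fourier inversion, so does the density $p$ of $\xi'$.

Let $w(v)=g(\bar\theta+\delta_rv)-g(\bar\theta)-r\nabla_1g(\bar\theta)\cdot v_1$. By (5), $|w(v)|\le C\|g\|r^\gamma(1+|v|)^\gamma$. Up to an affine function of $y$, $\Phi(y)$ equals
$$\mathbb E\int w(v+\xi'')\,p(v-R_{1,0}\,y)\,dv .$$
Differentiating twice in $y$ under the integral gives (b). ∎

## 4. Proof of Theorem 1

### Smooth approximations

Let $F^m,\sigma^m$ be the mollifications of $F,\sigma$ in $x$ at scale $1/m$, and let $Z^m_t=\int_0^t\!\int_{|z|\le m}z\,\tilde N(ds,dz)$. The new coefficients have bounded first and second derivatives in $x$, and converge uniformly to $F,\sigma$. For large $m$, the new data satisfy our assumptions with constants independent of $m$.

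Let $X^m$ denote the strong solution of the resulting equation, and $P^m_{s,t}$ its transition operators. Fix $f\in C_c^\infty(\mathbb R^N)$ with $|f|\le1$, and put
$$u^m_t=P^m_{t,T}f,\qquad\text{so that}\quad u_t^m=P^m_{t,t+h}u^m_{t+h}.$$

For each $m$ we have $\sup_{t\le T}\|u^m_t\|<\infty$. This is the usual smooth dependence on the initial point [12]; we recall the argument. If $\phi$ has bounded first and second derivatives, then
$$|\phi(v')+\phi(v'')-2\phi(v)|\le C_\phi\big(|v'+v''-2v|+|v'-v|^2+|v''-v|^2\big).$$
Let $X^0,X^\pm$ solve the smoothed equation from $x$ and $x\pm z$. The jumps of $Z^m$ are bounded, so the Burkholder–Davis–Gundy inequality and Gronwall's lemma give $\|X_s^\pm-X_s^0\|_4\le C_m|z|$. With the displayed inequality for the coefficients, they next give $\|X_s^++X_s^--2X_s^0\|_2\le C_m|z|^2$. With the same inequality for $f$,
$$|\Delta_zu^m_t|\le C_{m,f}\min(1,|z|^2)\le C_{m,f}\,\rho(z)^\gamma.$$

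### First use of the lemma: regularity

**Proposition 2.** *For $t<T$ and large $m$, $\ \|u^m_t\|\le C(T-t)^{-\gamma/\alpha}$, with $C$ independent of $m$.*

**Proof.** Drop the index $m$, and let $M=\sup_{t<T}(T-t)^{\gamma/\alpha}\|u_t\|<\infty$. Let $\lambda,r_0\in(0,1)$ be small constants, chosen below, with $r_0^\alpha\le h_0$. Given $t<T$, $x$ and $z\ne0$, put
$$r=\rho(z)/\lambda,\qquad h=r^\alpha,\qquad y=\delta_r^{-1}z.$$
Then $|y|\le\rho(y)=\lambda$.

Suppose that $r\le r_0$ and $h\le(T-t)/2$. Apply Lemma 1 to the smoothed equation, with $g=u_{t+h}$ and the starting points $x$ and $x\pm z$:
$$|\Delta_zu_t(x)|\le|\Delta_y\Phi(0)|+C\|u_{t+h}\|r^{\gamma+\varepsilon}\le C\|u_{t+h}\|\,r^\gamma(\lambda^2+r_0^\varepsilon).$$
Since $\|u_{t+h}\|\le2M(T-t)^{-\gamma/\alpha}$, this gives
$$(T-t)^{\gamma/\alpha}\,\frac{|\Delta_zu_t(x)|}{\rho(z)^\gamma}\le C\big(\lambda^{2-\gamma}+\lambda^{-\gamma}r_0^\varepsilon\big)M.\tag{9}$$
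Choose $\lambda$, and then $r_0$, so that the right side is at most $M/2$.

In the remaining case $\rho(z)\ge c(T-t)^{1/\alpha}$. Since $|u_t|\le1$, the left side of (9) is then at most $C$. Altogether $M\le M/2+C$. ∎

### Second use of the lemma: uniqueness

Let $X$ be any weak solution of (1). Let $s<T$ be no earlier than its initial time, and let $\Gamma\in\mathcal F_s$. We claim that
$$\mathbb E\big[\mathbf 1_\Gamma f(X_T)\big]=\lim_{m\to\infty}\mathbb E\big[\mathbf 1_\Gamma P^m_{s,T}f(X_s)\big].\tag{10}$$

Fix a large integer $J$, and put $h=r^\alpha=(T-s)/J$ and $t_k=s+kh$. Started at time $t=t_k$, the process $X^m$ solves the *original* equation up to the error
$$\int_t^\cdot(F^m-F)(u,X^m_u)\,du+B\int_t^\cdot(\sigma^m-\sigma)(u,X^m_{u-})\,dZ^m_u+B\int_t^\cdot\sigma(u,X^m_{u-})\,d(Z^m-Z)_u .$$
By (3), (4) and $\int_{|z|>m}|z|^\gamma\nu(dz)\to0$, the supremum of this error tends to $0$ in $L^\gamma$, uniformly in the starting point. So for $m\ge m(J)$, $X^m$ is an $r$-solution of (1) on $[t,t+h]$.

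Partition $\mathbb R^N$ into countably many Borel cells $Q$, each contained in a set $\{x+\delta_ry:|y|\le1\}$. For a given cell, take $\Phi$ from Lemma 1 for the original equation, with $g=u^m_{t+h}$. Part (a), applied to $X^m$, gives
$$|u^m_t(x+\delta_ry)-\Phi(y)|\le C\|g\|r^{\gamma+\varepsilon}\qquad(|y|\le1).$$
Part (a) also applies to $X$ conditioned on $\Gamma\cap\{X_t\in Q\}$, if this event has positive probability. Indeed, conditioning on an event of $\mathcal F_t$ leaves $X$ a solution after time $t$. Subtracting the two estimates and summing over the cells gives
$$\big|\mathbb E\,\mathbf 1_\Gamma\big[u^m_{t+h}(X_{t+h})-u^m_t(X_t)\big]\big|\le C\|u^m_{t+h}\|\,h^{(\gamma+\varepsilon)/\alpha}.$$
Sum over $t=t_0,\dots,t_{J-1}$. By Proposition 2 and $\gamma<\alpha$,
$$\big|\mathbb E\,\mathbf 1_\Gamma[f(X_T)-u^m_s(X_s)]\big|\le Ch^{(\gamma+\varepsilon)/\alpha}\Big(\|f\|+\sum_{j=1}^{J-1}(jh)^{-\gamma/\alpha}\Big)\le C_f\,h^{(\gamma+\varepsilon)/\alpha-1}.$$
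Let $m\to\infty$ and then $J\to\infty$. Since $\gamma+\varepsilon>\alpha$, this proves (10).

The operators $P^m_{s,T}$ do not depend on $X$, and $s,T,f,\Gamma$ are arbitrary. By induction on the number of times, (10) determines all finite-dimensional distributions of $X$ from its initial law.

### Existence

This part is classical. Start $X^m$ with the given initial law. By (4) and linear growth, the variables $\sup_{t\le T}|X^m_t|$ are tight for each $T$. By (4) again, the increment of the martingale part over a time $\eta$ after any stopping time is $O(\eta^{1/2})$ in $L^\gamma$. So the laws of $X^m$ are tight, by Aldous's criterion [10, Theorem VI.4.5].

For $\phi\in C_c^\infty(\mathbb R^N)$ let
$$\mathcal L_t\phi(x)=(A_tx+F(t,x))\cdot\nabla\phi(x)+\int\big[\phi(x+B\sigma(t,x)z)-\phi(x)-\nabla\phi(x)\cdot B\sigma(t,x)z\big]\nu(dz).$$
Since $\int(|z|\wedge|z|^2)\,\nu(dz)<\infty$, this function is bounded on $[0,T]\times\mathbb R^N$, continuous in $x$, and the uniform limit of its analogues for $X^m$. Hence, under any limit law, $\phi(X_t)-\int^t\mathcal L_u\phi(X_u)\,du$ is a martingale. Every càdlàg solution of this martingale problem has the law of a weak solution of (1) ([13]; see also [10, Theorem III.2.26]). Theorem 1 is proved. ∎

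## 5. Nonlinear transmission of the noise

**Theorem 2.** *Theorem 1 remains true if $A_tx+F(t,x)$ is replaced by a Borel drift $G$, and (F), (A) by the following conditions. We have $|G(t,0)|\le K$, and $G_1$ satisfies the bound for $F_1$ in (F). For $i\ge2$:*

* *$G_i$ satisfies the bound for $F_i$ in (F) for all increments $y$ with $y_{i-1}=0$;*
* *the Jacobian $\nabla_{i-1}G_i$ exists and is Hölder in $x_{i-1}$, uniformly in the other variables;*
* *this Jacobian takes values in a compact convex set of matrices of rank $d_i$.*

**Proof.** Take $\beta$ also smaller than $\alpha-1$ and than the new Hölder exponent, and take $\gamma\ge1+\beta$. In Lemma 1, let $\theta$ solve $\dot\theta_u=G(u,\theta_u)$, and let $a_s$ have the subdiagonal blocks $\nabla_{i-1}G_i(t+hs,\theta_{t+hs})$. Lemma 3 below gives (2). Put
$$b(s,v)=h\delta_r^{-1}\big[G(t+hs,\theta_{t+hs}+\delta_rv)-G(t+hs,\theta_{t+hs})\big]-a_sv .$$
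Vary $x_{i-1}$ first and then the other blocks. This shows that (7) holds with one extra term in each $b_i$, $i\ge2$, bounded by $C|v|\min(1,r^\beta|v|^\beta)$.

The extra term has linear growth, so $\|\sup|Y|\|_\gamma\le C$ still holds. Along $Y$ it is $O(r^\beta)$ in $L^1$, because $1+\beta\le\gamma$. It does not enter $U^1$. Thus (8) holds, and with it Lemma 1.

Mollification preserves the new assumptions, the last one by convexity. So Section 4 applies unchanged. ∎

## 6. The non-degeneracy condition

**Lemma 3.** *Let $(a_s)_{s\in[0,1]}$ be Borel and block subdiagonal, with $|a_s|\le K$. Suppose that on an interval $I$ of length at least $c_0$, each block $a^i_s=[a_s]_{i,i-1}$ stays in a compact convex set $\mathcal E_i$ of matrices of rank $d_i$. Then (2) holds, with a constant depending only on $K$, $c_0$ and the sets $\mathcal E_i$.*

**Proof.** Let $|k|=1$ and $\phi(s)=R_{1,s}^*k$. Then $\phi$ is $C$-Lipschitz, $c\le|\phi|\le C$, and $\phi_{i-1}'=-(a^i)^*\phi_i$. Put $m_i=\sup_I|\phi_i|$.

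Given $s\in I$ and $\ell<c_0$, average this equation over a subinterval of $I$ of length $\ell$ containing $s$. The average $\bar a$ of $a^i$ lies in $\mathcal E_i$, so
$$c|\phi_i(s)|\le|\bar a^*\phi_i(s)|\le 2m_{i-1}/\ell+C\ell .$$
Optimizing in $\ell$ gives $m_i\le Cm_{i-1}^{1/2}$. Since $\max_im_i\ge c$, it follows that $m_1\ge c$. As $\phi_1$ is $C$-Lipschitz, $\int_0^1|\phi_1|^2ds\ge c$. ∎

So (A) holds whenever $[0,T]$ splits into finitely many intervals on each of which the blocks stay in such convex sets. This covers the positive definite blocks of [9] and the convexity assumption of [3]. Taking small closed balls, it also covers constant, continuous and piecewise continuous blocks of uniformly full rank.

For blocks that are only measurable, a pointwise rank bound is not enough.

**Proposition 4.** *Let $Z$ be a real symmetric $\alpha$-stable process, let $\eta\in(0,1)$, and put $\varphi(v)=\operatorname{sgn}(v)|v|^\eta$. There is a Borel function $a$ with values in $\{-1,1\}$ such that uniqueness in law fails for*
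$$dX^1_t=dZ_t,\qquad dX^2_t=\big(a_tX^1_t+\varphi(X^2_t)\big)\,dt,\qquad X_0=0 .$$

**Proof.** Let $p=1/(1-\eta)$. Cut each interval $(2^{-j-1},2^{-j}]$, $j\ge0$, into an even number of equal pieces of length at most $2^{-(j+1)(p+1)}$. Let $a$ alternate in sign on these pieces, and put $a=1$ elsewhere. Then $e_t=\int_0^ta_s\,ds$ satisfies $|e_t|\le t^{p+1}$ on $[0,1]$. Put
$$W_t=\int_0^ta_sZ_s\,ds=e_tZ_t-\int_0^te_s\,dZ_s .$$
By (4), $\mathbb E\sup_{s\le t}|W_s|\le Ct^{p+1}$ for $t\le1$. So almost surely $\sum_j2^{jp}\sup_{s\le2^{-j}}|W_s|<\infty$, and $W_t=o(t^p)$ as $t\downarrow0$.

Choose $c>0$ with $cp\le(c/2)^\eta$. There is a random $\tau>0$ with $|W_t|\le ct^p/2$ on $[0,\tau]$. Since $p\eta=p-1$, we have $(ct^p)'\le\varphi(ct^p+W_t)$ on this interval.

The Lipschitz functions $\varphi_j(v)=\sup_w(\varphi(w)-j|v-w|)$ decrease uniformly to $\varphi$. Let $\dot V^j=\varphi_j(V^j+W)$ with $V^j_0=0$. By comparison, $V^j_t\ge ct^p$ on $[0,\tau]$, and the $V^j$ decrease to an adapted solution $V$ of $\dot V=\varphi(V+W)$.

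Then $X=(Z,V+W)$ solves the system, and $X^2>0$ on $(0,\tau]$. The process $-X$ solves it with the noise $-Z$, which has the same law as $Z$. The laws of $X$ and $-X$ differ. ∎

This is a variant of the Peano counterexamples of [1, 2, 3, 15]. Here the oscillation of $a$ cancels the noise, so it works for every Hölder exponent $\eta<1$.
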